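# ADAPTIVE INDEPENDENT METROPOLIS–HASTINGS WITHOUT A DOEBLIN CONDITION

Claude

*Autonomous unpublished manuscript*

The adaptive independent Metropolis–Hastings algorithm of Holden, Hauge and Holden builds its proposals from the states it has discarded. Its convergence was proved under a strong Doeblin condition, that is, for bounded importance weights. We remove this condition and give a total variation bound that holds for every adaption rule. For nonatomic targets we show that the resulting warm-start bound is asymptotically exact, constant included, and that the worst case is a sampler that does not adapt. We also find the necessary and sufficient condition for a rule to converge whatever local steps are inserted. Finally, we show that the original bound for history-dependent Doeblin constants is false, and we give its sharp replacement.

*Key words and phrases.* Adaption, independence sampler, unbounded weights, total variation.

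**1. Introduction.** An independence sampler for a density $\pi$ works well when its proposal $q$ resembles $\pi$, so it is natural to improve $q$ during the run. General results on adaptive chains usually ask that the adaption diminishes and that the mixing times of the kernels stay under control; see Andrieu and Moulines (2006) and Roberts and Rosenthal (2007), and Brofos et al. (2022) for independent proposals. Gåsemyr (2003) adapts an independence sampler for a finite time.

Holden, Hauge and Holden (2009), henceforth HHH, observed that $\pi$ remains invariant under arbitrary adaption if the proposals are built only from discarded states. Their result underlies the sticky samplers of Martino et al. (2018). Their convergence theorem requires $q_i\ge a_i\pi$ with $\prod_i(1-a_i)=0$. It therefore says nothing when the weights $\pi/q_i$ are unbounded, although one of their experiments shows convergence in that case.

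Much more is known for a fixed proposal. Bounded weights characterize geometric convergence [Mengersen and Tweedie (1996)], and exact rates are given by Wang (2022). For unbounded weights, Deligiannidis et al. (2024) derive polynomial rates from moments. Daeijavad and Asoodeh (2026) give warm-start bounds in terms of the tail of the weight, and Brown (2026) determines the run length needed in high dimensions. These results use one kernel and one region of large weights. Under adaption this region moves in every iteration, in a way that depends on the past of the chain.

We show that the moving region does essentially no harm. Theorem 1 bounds the error of every rule using only the distributions of its weights. Theorem 2 characterizes convergence, and Theorem 3 shows that the bounds are optimal. Diminishing adaption is never assumed.

The proofs combine the invariance argument of HHH with two classical tools. The first is the description of the independence sampler through level sets of the weight, which lies behind Liu (1996) and Smith and Tierney (1996) and is related to slice sampling [Mira and Tierney (2002)]. The second is the concave curve of Lovász and Simonovits (1993). The new step is to apply this curve to the law of the chain given its history. One step with a large level set makes the middle part of the curve linear, wherever that set lies.

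**2. Definition of the algorithm and its acceptance profile.** Let $\Omega$ be a Borel subset of $\mathbb R^d$ or a countable set, and let $\pi>0$ be a probability density with respect to a $\sigma$-finite measure. A density and its measure have the same name. We write $\pi(\phi)=\int\phi\,d\pi$, $\pi_B=\pi(\cdot\mid B)$ and $\|p-\pi\|=\sup_A|p(A)-\pi(A)|$, which is half the norm used in HHH. All functions are jointly measurable.

The algorithm is as follows.

1. Draw $x_0$ from $p_0$. The history $y^0$ is empty or, if the adaption is randomized, holds random numbers independent of $x_0$.
2. For $i=1,2,\ldots$, take one of the following steps, chosen as a function of $i$ and $y^{i-1}$.

   (a) *Independent step.* Draw $z_i$ from a density $q_i(\cdot\mid y^{i-1})$ and $U_i$ uniformly on $(0,1)$. Put $g_i=q_i/\pi$ and $T_i=U_ig_i(z_i)$. Set $x_i=z_i$ if $T_i<g_i(x_{i-1})$, and $x_i=x_{i-1}$ otherwise. Append the discarded one of $x_{i-1}$ and $z_i$ to the history.

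   (b) *Local step.* Draw $x_i$ from a $\pi$-invariant kernel $K_i(x_{i-1},\cdot\mid y^{i-1})$, and leave the history unchanged.

The test in (a) is the usual Metropolis–Hastings test. Let $p_n$ be the law of $x_n$.

For an independent step and $0\le u<1$, define

$$t_i(u)=\sup\{t\ge0:\pi(g_i<t)\le u\},\qquad a_i(u)=\pi(\min\{g_i,t_i(u)\}).\tag{1}$$

We call $a_i(\cdot)$ the *acceptance profile*. It depends on the history. The number $a_i(u)$ is the acceptance probability at a state whose weight is at the upper $u$-quantile, and $a_i(0)$ is the Doeblin constant. Since $\pi(g_i<t_i(u))\le u$,

$$(1-u)t_i(u)\le a_i(u)\le t_i(u).\tag{2}$$

For a local step, set $a_i(u)\equiv a_i$, where $a_i\ge0$ is any function of the history with $K_i(x,\cdot)\ge a_i\pi$ for all $x$. A Metropolis–Hastings kernel has this property when its proposal density is at least $a_i\pi$.

An initial density $p_0$ enters through

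$$\omega(u)=\sup\{|p_0(\phi)-\pi(\phi)|:0\le\phi\le1,\ \pi(\phi)\le u\}.$$

This function is continuous and nondecreasing. It has $\omega(0)=0$, and $\omega(u)=\|p_0-\pi\|$ for $u\ge1/2$. If $p_0\le M\pi$ with $M\ge2$, then $\omega(u)\le(M-1)\min\{u,1/M\}$.

**3. Convergence.** The first theorem makes no assumption on the proposals.

THEOREM 1. *Let $p_0$ be a density.*

(a) *For every adaption rule and every $u\in[0,1)$,*

$$\|p_n-\pi\|\le\omega(u)+\Big\{E\prod_{i=1}^n(1-a_i(u))\Big\}^{1/2}.\tag{3}$$

(b) *Suppose $a_i(u)\ge\underline a_i(u)$ for all histories, where the $\underline a_i:[0,1)\to[0,1]$ are nonrandom and nondecreasing. Then*

$$\|p_n-\pi\|\le\int_0^{1/2}\prod_{i=1}^n(1-\underline a_i(u))\,d\omega(u).\tag{4}$$

*Here $\omega$ may be replaced by any continuous nondecreasing majorant that vanishes at $0$.*

All proofs are in the Appendix. The right side of (4) is at most $\|p_0-\pi\|\prod_i(1-\underline a_i(0))$, so (4) contains the deterministic bound in Theorem 2 of HHH. That theorem also asserts (3) at $u=0$ without the square root. Example 1 shows that this assertion is false and that the square root is optimal.

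For a fixed proposal and $p_0\le M\pi$, take $u=\pi(\pi/q>R)$. Then (2) and (4) give the bound $(M-1)u+e^{-n(1-u)/R}$. This is the total variation bound of Daeijavad and Asoodeh (2026), without their warm-start factor on the second term.

We next ask which rules converge. Fix a rule $q_1,q_2,\ldots$ for the independent steps, now numbered consecutively, and allow finitely many local steps before each of them. The *reference history* is obtained by drawing $\eta_i\sim q_i(\cdot\mid\eta^{i-1})$ and recording every draw. It involves neither the chain nor the local steps. Along this history put $\varepsilon_i=\pi\{x:g_i(x)\le U_ig_i(\eta_i)\}$, and consider the condition

$$\inf_i\varepsilon_i=0\quad\text{almost surely}.\tag{C}$$

Given the past, $\varepsilon_i$ has distribution function $a_i$; see (7) below. By the conditional Borel–Cantelli lemma, (C) therefore says that almost surely either some $\varepsilon_i$ is zero or

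$$\sum_i a_i(u)=\infty\qquad\text{for every }u\in(0,1).\tag{5}$$

When all the weights are unbounded, $a_i(0)=0$ and the first alternative has probability zero.

THEOREM 2. (a) *If* (C) *holds, then $\|p_n-\pi\|\to0$ for every initial density and every choice of local steps.*

(b) *If $\pi$ is nonatomic and* (C) *fails, there are an initial density with $p_0/\pi$ bounded and local Metropolis–Hastings steps such that $\|p_n-\pi\|\not\to0$. No local steps are needed if all the $g_i$ are nondecreasing functions of one statistic that has a continuous distribution under $\pi$.*

(c) *Suppose there are no local steps, and let $p_0$ be any probability measure. If, almost surely along the actual run, some proposal is accepted and* (5) *holds, then $\|p_n-\pi\|\to0$.*

In particular, suppose $q_i\ge\gamma$ for one everywhere positive function $\gamma$, however light its tails. Then the $a_i(u)$ are bounded below for each $u>0$, and so is the acceptance probability at each fixed state. By (c), the algorithm without local steps converges from every starting point.

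To state optimality, let $q$ be a fixed proposal with profile $a$. Call a rule *at least as good as $q$* if $a_i(u)\ge a(u)$ for all $i$, $u$ and histories.

THEOREM 3. *Let $\pi$ be nonatomic.*

(a) *For $M\ge2$, put*

$$\Delta_n=(M-1)\int_0^{1/M}(1-a(u))^n\,du.$$

*Every rule at least as good as $q$ satisfies $\|p_n-\pi\|\le\Delta_n$ whenever $p_0\le M\pi$. For the nonadaptive sampler with proposal $q$, there is a $p_0\le M\pi$ such that*

$$\|p_n-\pi\|\ge(1-1/M)\Delta_n\ \text{ for all }n,\qquad\|p_n-\pi\|=(1-o(1))\Delta_n.$$

(b) *Let $x_0\sim\pi$. Let $\beta_n$ be the expected distance from $\pi$ of the conditional law of $x_n$, given $x_0$, $y^n$ and the thresholds $T_i$, $i\le n$. Every rule at least as good as $q$ satisfies*

$$\beta_n\le2\int_0^1(1-u)(1-a(u))^n\,du.$$

*For the nonadaptive sampler with proposal $q$, equality holds for every $n$.*

Thus adaption does not slow down the loss of memory measured by $\beta_n$. It can increase the worst total variation error only by a factor that tends to 1.

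The following consequence needs only that the weights are tight under $\pi$.

COROLLARY. *Suppose there are no local steps and $\pi(\pi/q_i>R)\le S(R)$ for all $i$, $R>0$ and histories, where $S\le1$ decreases to zero. Put $r_0=1$ and $r_n=\int_0^\infty S(n/(2s))e^{-s}\,ds$.*

(a) *If $p_0\le M\pi$ with $M\ge2$, then $\|p_n-\pi\|\le(M-1)r_n$. For $0\le F\le1$,*

$$E\Big(\frac1N\sum_{i=1}^NF(x_i)-\pi(F)\Big)^2\le\frac{2M}N\sum_{k=0}^{N-1}r_k.$$

(b) *Let the chain start at a point $x$ where, for all $i$ and histories, $g_i(x)\le\Gamma$ and the acceptance probability is at least $\rho>0$. Then*

$$\|p_n-\pi\|\le(1-\rho)^n+\Gamma\sum_{i=1}^n(1-\rho)^{i-1}r_{n-i}.$$

By Markov's inequality, a uniform bound on $\int(\pi/q_i)^\kappa\,d\pi$ gives $r_n=O(n^{-\kappa})$. This is the exponent obtained by Deligiannidis et al. (2024) for a fixed proposal. A uniform bound on the relative entropy $\int\log(\pi/q_i)\,d\pi$ gives $r_n=O(1/\log n)$.

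**4. Examples.** The first example concerns the square root in (3). The next two have unbounded weights, and the last shows the role of the local steps in Theorem 2(b).

EXAMPLE 1. Let $\Omega=\{0,1\}$, $\pi(0)=\theta$ and $x_0=0$. Let $q(0)=a\theta$, where $0<a,\theta<1$, so that $q$ has Doeblin constant $a$. Propose from $q$ as long as the history contains no 0, and from $\pi$ afterwards.

From state 0, a proposal from $q$ is accepted with probability $a$. In that case the new state has law $\pi$ and a 0 enters the history. Otherwise a 1 enters the history. Hence

$$\|p_n-\pi\|=(1-\theta)(1-a)^n.$$

The product $\prod_{i\le n}(1-a_i(0))$ equals $(1-a)^n$ if the first $n-1$ proposals are rejected, and it is zero otherwise. Its expectation is $(1-a)^{2n-1}$.

For $a=1/2$, $\theta=1/4$ and $n=2$, the error is $3/16$, while inequality (3) of HHH would bound it by $1/8$. Their proof treats the regeneration events as independent of the history, but here the history reveals them. The ratio of the two sides of our (3) at $u=0$ is $(1-\theta)(1-a)^{1/2}$ for all $n$. So neither the exponent $1/2$ nor the constant 1 can be improved.

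EXAMPLE 2. In Example 3 of HHH the target is Cauchy. The proposals are normal mixtures with variances at least $1/4$, which give weight at least $1/3$ to a fixed normal density. Every Doeblin constant is zero, and convergence was only observed numerically. The proposals are uniformly bounded, and the fixed component gives $S(R)=O((\log R)^{-1/2})$. Part (b) of the Corollary proves convergence from every starting point, with error $O((\log n)^{-1/2})$, however the other components are adapted.

EXAMPLE 3. Let $\pi=N(0,1)$ and $q_i=N(0,\sigma_i^2)$, where $\sigma_i<1$ depends on the history, and use no local steps. Each

$$g_i(x)=\sigma_i^{-1}\exp\{-(\sigma_i^{-2}-1)x^2/2\}$$

is increasing in $-|x|$, and $t_i(u)=g_i(c_u)$, where $\pi(|x|>c_u)=u$. By (2) and Theorem 2, the chain converges from every initial density if and only if, almost surely along the reference history,

$$\sum_i\exp(-c/\sigma_i^2)=\infty\qquad\text{for every }c>0.$$

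For $\sigma_i^2=(\log(i+2))^{-\kappa}$ with $\kappa>0$, this holds exactly when $\kappa<1$. The chain can therefore converge while its proposals collapse to a point.

EXAMPLE 4. Let $\pi$ be uniform on $[0,1)$, and let $q_i$ be uniform on the points whose $i$th binary digit is 0. Then $\varepsilon_i=1/2$, so (C) fails. If $p_0$ depends only on the first $m$ digits, each step after the $m$th sets the density to 1 on the support of $q_i$ and halves the error. By $L^1$ approximation, the chain without local steps converges from every initial density. By Theorem 2(b), suitable local steps destroy this convergence.

**5. Concluding remarks.** The Doeblin condition may fail on a set of small $\pi$-probability, and this set may depend on the whole history. What matters is the acceptance probability outside it.

Two points are not settled exactly. First, for fixed $n$ the worst total variation error is determined only within the factor $1-1/M$. Equality for every $n$ is proved for $\beta_n$. Second, if local steps are forbidden and the weights have no common ordering, (C) is sufficient but not necessary. Convergence then also depends on where the large weights lie, as Example 4 shows.

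## APPENDIX: PROOFS

We first rewrite the algorithm. In an independent step, $(z_i,T_i)$ has conditional density $\pi(z)1\{0<t<g_i(z)\}$. So $T_i$ has distribution function $G_i(t)=\pi(\min\{g_i,t\})$. Given $T_i$, the proposal has law $\pi_{B_i}$, where $B_i=\{g_i>T_i\}$, and it is accepted exactly when $x_{i-1}\in B_i$.

Let $V=(V_1,V_2,\ldots)$ be independent uniform variables, independent of $(x_0,y^0)$. In an independent step set $T_i=G_i^{-1}(V_i)$, draw $z_i\sim\pi_{B_i}$ and make the *swap*

$$(x_i,w_i)=\begin{cases}(z_i,x_{i-1}),&x_{i-1}\in B_i,\\(x_{i-1},z_i),&x_{i-1}\notin B_i.\end{cases}\tag{6}$$

In a local step with $V_i<a_i$, make the swap with $B_i=\Omega$. In the remaining local steps, put $B_i=\varnothing$, give $w_i$ a dummy value, and apply the invariant kernel $(K_i-a_i\pi)/(1-a_i)$. This construction reproduces the law of the algorithm.

Put $\varepsilon_i=1-\pi(B_i)$. In an independent step, $\varepsilon_i=\pi(g_i\le T_i)$ and $a_i(u)=G_i(t_i(u))$. By (1), for both kinds of step and $0\le u<1$,

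$$V_i<a_i(u)\ \Rightarrow\ \varepsilon_i\le u,\qquad V_i>a_i(u)\ \Rightarrow\ \varepsilon_i>u.\tag{7}$$

Let $H_i=(y^0,V,w_1,\ldots,w_i)$, which includes the whole sequence $V$. Then $(x_i,H_i)$ is a Markov chain, $y^i$ is a function of $H_i$, and $B_i$ is a function of $H_{i-1}$. Write $P$ for the law of the process and $Q$ for its law when $x_0\sim\pi$. If $p_0=f\pi$, then $dP/dQ=f(x_0)$. Define the $H_i$-dependent function $h_i$ by

$$h_i(x_i)=E_Q[f(x_0)\mid x_i,H_i].$$

The first part of the next lemma is Theorem 1 of HHH for the enlarged history.

LEMMA 1. *Under $Q$, the state $x_i$ has law $\pi$ and is independent of $H_i$. In a swap, $w_i\sim\pi_{B_i}$ given $H_{i-1}$. The same holds if the process is restarted from $\pi$ at any time $k$, with any value of $H_k$. Moreover, after a swap $h_i$ is almost everywhere constant on $B_i$.*

PROOF. Condition on $H_{i-1}$ and suppose $x_{i-1}\sim\pi$. The map (6) exchanges the coordinates on $B_i\times B_i$, where $\pi\otimes\pi_{B_i}$ is symmetric, and is the identity elsewhere. Hence $(x_i,w_i)\sim\pi\otimes\pi_{B_i}$. The other steps preserve $\pi$ and record nothing. Induction gives the first three statements.

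In a swap, $(x_i,H_i)$ and $(x_{i-1},H_{i-1},z_i)$ determine each other. Also, $z_i$ is independent of $(x_0,x_{i-1})$ given $H_{i-1}$. So $h_i(x_i)=h_{i-1}(x_{i-1})$. If $x_i\in B_i$, then $x_{i-1}=w_i$. Thus $h_i=h_{i-1}(w_i)$ on $B_i$. □

LEMMA 2. *Let $p_0=f\pi$, $u\in[0,1]$ and $\tau=\min\{i:\varepsilon_i\le u\}$. Then*

$$\|p_n-\pi\|\le\omega(u)+P(\tau>n).$$

*The same inequality holds conditionally on $V$, and $u$ may then depend on $V$.*

PROOF. For an integrable $h\ge0$ with decreasing rearrangement $h^*$, and $s\in[0,1]$, put

$$L_s(h)=\max\{\pi(h\phi):0\le\phi\le1,\ \pi(\phi)=s\}-s\pi(h).$$

The maximum is attained by filling the upper level sets of $h$. Therefore

$$L_s(h)+s\pi(h)=\int_0^sh^*(v)\,dv=\inf_{c\ge0}\{cs+\pi((h-c)_+)\},\tag{8}$$

and $0\le L_s(h)\le\pi(h)$. Replacing $\phi$ by $1-\phi$ where needed, we also have

$$L_s(f)\le\omega(u)\qquad\text{if }s\le u\text{ or }s\ge1-u.\tag{9}$$

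Let $k=\min\{\tau,n\}$ and $h=h_k$. The event $\{k=i\}$ is determined by $H_i$. Hence, under $Q$, $x_k\sim\pi$ independently of $(k,H_k)$, and $h(x_k)$ is a conditional expectation of $f(x_0)$. So $E_Q\pi(h)=1$, and Jensen's inequality gives $E_Q\pi((h-c)_+)\le\pi((f-c)_+)$. By (8),

$$E_QL_s(h)\le L_s(f)\qquad\text{for all }s.\tag{10}$$

Fix a set $A$ and put $s=\pi(A)$. Let $\psi(x)$ be the probability that $x_n\in A$ when the process is continued from $(x,H_k)$ at time $k$. By Lemma 1, $\pi(\psi)=s$. The Markov property gives

$$p_n(A)-s=E_Q[\pi(h\psi)-s\pi(h)]\le E_QL_s(h).$$

If $s\le u$ or $s\ge1-u$, then (9) and (10) bound this by $\omega(u)$.

Otherwise $u<1/2$ and $s=\theta u+(1-\theta)(1-u)$ for some $\theta\in(0,1)$. On $\{\tau\le n\}$, Lemma 1 shows that $h$ is constant on a set of probability at least $1-u$. Then $h^*$ is constant on an interval of length at least $1-u$, and any such interval contains $(u,1-u)$. By (8), $v\mapsto L_v(h)$ is affine on $[u,1-u]$. On $\{\tau>n\}$ we use $L_s(h)\le\pi(h)$. In both cases,

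$$L_s(h)\le\theta L_u(h)+(1-\theta)L_{1-u}(h)+1\{\tau>n\}\pi(h).$$

By (9) and (10), the first two terms together have expectation at most $\omega(u)$. The last has expectation $E_Q[1\{\tau>n\}f(x_0)]=P(\tau>n)$. Taking the supremum over $A$ proves the inequality.

Since $V$ is part of $H_0$ and is independent of $x_0$, the whole argument applies with $V$ fixed. □

PROOF OF THEOREM 1. (a) Let $\mathcal F_i$ be generated by the first $i$ iterations, without $V_{i+1},V_{i+2},\ldots$. By (7), $P(\varepsilon_i>u\mid\mathcal F_{i-1})=1-a_i(u)$. Put $\Pi_n=\prod_{i\le n}(1-a_i(u))$ and $Z_n=1\{\tau>n\}/\Pi_n$, with $0/0=0$. Then $Z_n$ is a supermartingale starting at 1. By the Cauchy–Schwarz inequality,

$$P(\tau>n)=E[Z_n^{1/2}\Pi_n^{1/2}]\le(E\Pi_n)^{1/2}.$$

Now apply Lemma 2.

(b) Put $e_i=\inf\{u<1:\underline a_i(u)>V_i\}$, with $\inf\varnothing=1$, and let $e=\min_{i\le n}e_i$. By (7), $\varepsilon_i\le e_i$. Since $e_i>u$ implies $V_i\ge\underline a_i(u)$,

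$$P(e>u)\le\prod_{i\le n}(1-\underline a_i(u)).\tag{11}$$

Apply Lemma 2 conditionally on $V$ with $u=e$. Then $\tau\le n$, so the conditional error is at most $\omega(e)=\omega(\min\{e,1/2\})$. By convexity of the norm,

$$\|p_n-\pi\|\le E\,\omega(\min\{e,1/2\})=\int_0^{1/2}P(e>u)\,d\omega(u).$$

Together with (11), this is (4). A majorant of $\omega$ may be inserted before the last equality. □

PROOF OF THEOREM 2. (a) Take $a_i=0$ in the local steps. By Lemma 1, in each independent step under $Q$, the pair $(w_i,T_i)$ has the same conditional law as $(z_i,T_i)$. The history and the $\varepsilon_i$ of the independent steps therefore have the reference law, whatever the local steps are. By (C), for each $u>0$ the time $\tau$ is finite $Q$-almost surely, hence $P$-almost surely. Lemma 2 gives $\limsup_n\|p_n-\pi\|\le\omega(u)$. Let $u\downarrow0$.

(b) Choose $u\in(0,1)$ such that the reference probability $\delta$ of $\{\varepsilon_i>u\text{ for all }i\}$ is positive. Fix $0<v<\min\{u,\delta\}$ and a statistic $\xi$ with a continuous distribution under $\pi$. Note that $\pi(g_i\le t_i(u))\ge u$. Define

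$$A=\{\xi<c\},\qquad A_i=\{g_i\le t_i(u),\ \xi<c_i\},$$

where $c$ and $c_i$ are the least numbers that give these sets probability $v$. If $\varepsilon_i>u$, then $T_i\ge t_i(u)$, so the proposal is rejected from every state in $A_i$.

For sets $C,D$ of equal probability, define a kernel $K_{C,D}$ as follows. From $C\setminus D$ draw from $\pi_{D\setminus C}$, and from $D\setminus C$ draw from $\pi_{C\setminus D}$. From $C\cap D$ or $(C\cup D)^c$, draw from $\pi$ conditioned on that same set. This kernel is reversible, so it is a Metropolis–Hastings step that always accepts. It carries $C$ into $D$.

Start from $\pi_A$. Insert $K_{A,A_i}$ before the $i$th independent step and $K_{A_i,A}$ after it. As long as $\varepsilon_i>u$, every independent proposal is rejected and recorded, so the history evolves as the reference history. With probability $\delta$ this continues forever. Hence $p_{3i}(A)\ge\delta>v=\pi(A)$ for all $i$.

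If every $g_i$ is a nondecreasing function of $\xi$, then $A_i=A$ and the local steps can be omitted.

(c) Let $\nu$ be the time of the first acceptance. Condition on $\nu$, $x_0$, $y^\nu$ and $T_1,\ldots,T_\nu$. By (6), $x_\nu$ then has law $\pi_{B_\nu}$. The rest of the run is an algorithm of the same kind with this initial density, and it satisfies (5) almost surely. By (3), its error tends to zero. Dominated convergence removes the conditioning. □

PROOF OF THEOREM 3. The upper bound in (a) is (4) with the majorant $(M-1)\min\{u,1/M\}$.

For the upper bound in (b), convexity allows us to condition on more, namely on $(x_0,H_n)$ and on one further indicator. Fix $V$, let $e$ be as in (11) with $\underline a_i=a$, and choose $k\le n$ with $e_k=e$. If $e=1$, use the trivial bound 1. Otherwise step $k$ is a swap with $b=\pi(B_k)\ge1-e$.

Given $H_k$, the event $\{x_k\in B_k\}$ has probability $b$. Off this event we bound the distance by 1. On it, $x_k=z_k$ has law $\pi_{B_k}$ given $(x_0,H_k)$.

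In the latter case, restart the construction at time $k$ with $f=1_{B_k}/b$, and let $Q'$ be the corresponding stationary law. Then $0\le bh_n\le1$, and $m=b\pi(h_n)$ has $Q'$-mean $b$. A function with values in $[0,1]$ and mean $m$ has mean absolute deviation at most $2m(1-m)$. So the expected distance from $\pi$ of the law of $x_n$ given $H_n$ is

$$\tfrac12E_{Q'}\pi(|h_n-\pi(h_n)|)\le E_{Q'}[m(1-m)]/b\le1-b.$$

The two cases together contribute at most $(1-b)+b(1-b)=1-b^2$. Consequently,

$$\beta_n\le E[1-(1-e)^2]=2\int_0^1(1-u)P(e>u)\,du,$$

and (11) gives the bound.

Now use the fixed proposal $q$. Its transition probabilities are known from Smith and Tierney (1996), and we derive the form we need. Given the thresholds, the sets $B_1,\ldots,B_n$ are nested. Let $B$ be the largest and put $e=1-\pi(B)$, so that $P(e>u)=(1-a(u))^n$.

If $x_0\notin B$, then $x_n=x_0$. If $x_0\in B$, the chain stays in $B$, and the step that uses $B$ replaces the state by a fresh draw from $\pi_B$. Later swaps preserve $\pi_B\otimes\pi_{B_i}$, so $x_n\sim\pi_B$ independently of $(x_0,y^n)$. As $\pi$ is nonatomic, $\beta_n=E[e+(1-e)e]$, which is the equality in (b).

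For the lower bounds in (a), choose $\xi$ uniform on $(0,1)$ under $\pi$ such that $q/\pi$ is almost everywhere a nondecreasing function of $\xi$. Then $B=\{\xi>e\}$ up to a null set. Take $p_0=\pi_{\{\xi<1/M\}}$ and $0<s\le1/M$. Given $e$, the probability that $\xi(x_n)<s$ is $Ms$ if $e\ge s$, and $Me+(1-Me)(s-e)/(1-e)$ otherwise. Subtracting $s$ and writing $m=\min\{e,s\}$, we get

$$\|p_n-\pi\|\ge(M-1)(1-s)\,E\frac m{1-m},\qquad Em=\int_0^s(1-a(u))^n\,du.\tag{12}$$

The choice $s=1/M$ gives the lower bound $(1-1/M)\Delta_n$.

Finally, let $u_0=\sup\{u:a(u)=a(0)\}$. Almost surely $e=0$ or $e\ge u_0$. If $u_0\ge1/M$, then (12) with $s=1/M$ gives exactly $\Delta_n$. Otherwise, for $u_0<s\le1/M$, it gives

$$\|p_n-\pi\|\ge(M-1)\frac{1-s}{1-u_0}\int_0^s(1-a(u))^n\,du.$$

The distribution function $a$ is right-continuous and $a(s)>a(0)$, so $a(v)<a(s)$ for some $v\in(0,s)$. The integral over $[0,s]$ is at least $v(1-a(v))^n$, while the integral over $[s,1/M]$ is at most $(1-a(s))^n$. Hence $\liminf_n\|p_n-\pi\|/\Delta_n\ge(1-s)/(1-u_0)$. Let $s\downarrow u_0$. □

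PROOF OF THE COROLLARY. For $u\le1/2$ put $\underline a(u)=\sup\{1/(2R):S(R)\le u\}$, with $\sup\varnothing=0$, and keep $\underline a$ constant after $1/2$. By (1) and (2), $a_i\ge\underline a$. For $u\le1/2$, the inequality $s>n\underline a(u)$ implies $u<S(n/(2s))$. Therefore

$$\int_0^{1/2}(1-\underline a(u))^n\,du\le\int_0^{1/2}\!\int_0^\infty1\{s>n\underline a(u)\}e^{-s}\,ds\,du\le r_n.$$

By (4), the error is at most $cr_n$ whenever $\omega(u)\le cu$ for all $u$. This gives the first claim in (a).

If $0\le F\le1$ and $\pi(F)>0$, the initial density $F\pi/\pi(F)$ has $\omega(u)\le u/\pi(F)$. Under $Q$, $x_i\sim\pi$ independently of $y^i$. Applying the preceding bound to the run after time $i$, given $y^i$, yields

$$|\mathrm{Cov}_Q(F(x_i),F(x_{i+k}))|\le r_k.$$

Sum the covariances and use $P\le MQ$ to obtain the second claim in (a).

For (b), condition at the first acceptance $\nu$ as in the proof of Theorem 2(c). Taking $F=1_{B_\nu}$ above shows that the conditional error on $\{\nu\le n\}$ is at most $r_{n-\nu}/\pi(B_\nu)$. Since $T_i$ has density $\pi(g_i>t)$,

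$$E\Big[\frac{1\{x\in B_i\}}{\pi(B_i)}\,\Big|\,\mathcal F_{i-1}\Big]\le\int_0^{g_i(x)}dt\le\Gamma.$$

Use $P(\nu\ge i)\le(1-\rho)^{i-1}$, sum over $i\le n$, and add $P(\nu>n)\le(1-\rho)^n$. □
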